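\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}

\spnewtheorem*{openproblem}{Open Problem}{\bfseries}{\itshape}
\spnewtheorem{clm}{Claim}{\bfseries}{\itshape}

\newcommand{\SEG}{\ensuremath{\operatorname{SEG}}}
\newcommand{\VPG}{\ensuremath{\operatorname{VPG}}}

\begin{document}

\title{Complements of Planar Graphs and Grid Paths with Seven Bends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is a $B_k$-\VPG-graph if it is the intersection graph of axis-aligned
paths in the plane with at most $k$ bends each. It is co-planar if its
complement is planar. Felsner, Knauer, Mertzios and Ueckerdt [Discrete Applied
Mathematics, 206:48--55, 2016] proved that co-planar graphs are
$B_{17}$-\VPG-graphs. We reduce the number of bends from $17$ to $7$. The proof
rests on a new property of $4$-colored plane triangulations: each color class can
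be given one linear order so that all six bichromatic subgraphs are intersection
graphs of horizontal and vertical segments arranged in these orders. We also show
that one bend does not suffice, even for complements of graphs of treewidth~$2$.
\end{abstract}

\section{Introduction and Motivation}
\label{sec:introduction}

A \textbf{$k$-bend path} is a simple polygonal path in the plane with at most
$k+1$ segments, each of them horizontal or vertical. Following Asinowski
\textit{et al.}~\cite{ACGLLS12}, we call the intersection graphs of such paths
\textbf{$B_k$-\VPG-graphs}. Every intersection graph of curves is a
$B_k$-\VPG-graph for some $k$, and the least such $k$ measures how complicated
the curves have to be.

For planar graphs this measure is well understood. They are intersection graphs
of straight-line segments~\cite{CG09}, or \SEG-graphs for short. Chaplick and
Ueckerdt~\cite{CU13} represented them with two bends, and Gon\c{c}alves, Isenmann
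and Pennarun~\cite{GIP18} with one. Much less is known about \textbf{co-planar
graphs}, the complements of planar graphs. Kratochv\'{\i}l and
Kub\v{e}na~\cite{KK98} represented them by convex sets and asked whether segments
suffice. The answer is positive for complements of partial $2$-trees~\cite{FKV12},
and for the complement of a suitable even subdivision of any planar
graph~\cite{CCL13}. For the whole class, the best bound on the number of bends
that we know of is the following.

\begin{theorem}[Felsner, Knauer, Mertzios and Ueckerdt~\cite{FKMU16}]
\label{thm:old}
If $G$ is planar, then its complement is a $B_{17}$-\VPG-graph.
\end{theorem}

Their construction groups the paths into four bundles, one for each class of a
$4$-coloring of $G$. A path spends two bends to avoid each of its at most five
predecessors in a degeneracy ordering, and further bends to travel from bundle to
bundle.

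\bigskip
\noindent
\textbf{Our Results and Related Work.}\\
Our main result saves ten bends.

\begin{theorem}\label{thm:seven}
If $G$ is a planar graph on $n$ vertices, then its complement is a
$B_7$-\VPG-graph. The paths can be drawn on a grid of size $O(n)\times O(n)$.
\end{theorem}

We take the idea of four bundles from~\cite{FKMU16}, but we do not avoid neighbors
one at a time. Instead we order the color classes so that adjacency is decided by
four inequalities. Each inequality is then tested by letting two bundles run side
by side, or by letting one end at the other.

All colorings in this paper are proper. An \emph{ordering} of a colored graph
consists of a linear order on each color class. Two vertices $u,v$ of different
colors form a \emph{flanked} pair if $u$ lies strictly between two neighbors of
$v$ in the class of $u$, and $v$ lies strictly between two neighbors of $u$ in the
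class of $v$. The ordering is \emph{cross-free} if every flanked pair is an edge.
For bipartite graphs this notion is due to Hartman, Newman and Ziv~\cite{HNZ91}.
It says that the graph is an intersection graph of horizontal and vertical
segments whose supporting lines appear in the given orders. Planar bipartite
graphs have cross-free orderings~\cite{HNZ91,FOP95}. Applied to the six pairs of
classes of a $4$-coloring, this gives three unrelated orders on each class. We
show that one order per class is enough, which allows a single segment of a path
to take part in several tests.

\begin{theorem}\label{thm:crossfree}
Every $4$-colored plane triangulation has a cross-free ordering.
\end{theorem}

Finally we give a lower bound. It holds already for a class of co-planar graphs
that are \SEG-graphs by~\cite{FKV12}.

\begin{theorem}\label{thm:lower}
There is a planar graph of treewidth $2$ whose complement is not a
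$B_1$-\VPG-graph.
\end{theorem}

Sections~\ref{sec:seven},~\ref{sec:crossfree} and~\ref{sec:lower} contain the
proofs of Theorems~\ref{thm:seven},~\ref{thm:crossfree} and~\ref{thm:lower}, in
this order. The first of them uses Theorem~\ref{thm:crossfree} only through its
statement. Section~\ref{sec:conclusions} lists what remains open.

\bigskip
\noindent
\textbf{Related Representations.}\\
Suppose that a colored graph is represented by segments, with one slope for each
color. Sorting the segments of each slope by their supporting lines gives a
cross-free ordering. Gon\c{c}alves~\cite{G19} found such representations for
$3$-colorable planar graphs, so the analogue of Theorem~\ref{thm:crossfree} for
three colors is known. West~\cite{W91} conjectured that every planar graph has
such a representation with four slopes, and Gon\c{c}alves~\cite{G20} disproved
this. Theorem~\ref{thm:crossfree} shows that the resulting orders nevertheless
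exist.

The plan of our proof of Theorem~\ref{thm:crossfree} follows the work on three
colors, in particular the construction of contact representations by rectangles
in space by Felsner, Knauer and Ueckerdt~\cite{FKU20}. There, too, an orientation
with prescribed outdegrees exists unless certain separating triangles are present,
and the interiors of these triangles are inserted afterwards. With four colors
some $4$-cycles become obstructions as well. We deal with them by inserting linear
orders rather than drawings.

\section{Proof of Theorem~\ref{thm:seven}}
\label{sec:seven}

\begin{proof}
We may assume $n\ge 4$. Add edges to $G$ to obtain a plane triangulation, and
subdivide each added edge once. Then put a new vertex into every face and join it
to all vertices of that face. The result is a triangulation with $G$ as an induced
subgraph. Color it with four colors~\cite{RSST97}. Once more put a new vertex into
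every face, join it to the three vertices of the face, and give it the missing
color. We obtain a $4$-colored triangulation $T$ on $N=O(n)$ vertices in which
every edge lies in a $K_4$. It suffices to represent the complement of $T$.

Let $A,B,C,D$ be the color classes, ordered as in Theorem~\ref{thm:crossfree}. Put
$\varepsilon=1/(8N+8)$, and let $p(v)=2i\varepsilon$ if $v$ is the $i$-th vertex
of its class. Every vertex $v$ has a neighbor in each class $X$ other than its
own, and we set
\[
 X^-(v)=\min_{u\in N(v)\cap X}p(u)-\varepsilon,\qquad
 X^+(v)=\max_{u\in N(v)\cap X}p(u)+\varepsilon .
\]
All these numbers lie in $(0,\frac14)$, and no value $X^\pm(v)$ equals a value of
$p$. Since the ordering is cross-free, vertices $u\in X$ and $v\in Y$ from
different classes are adjacent in $T$ if and only if
\begin{equation}\label{eq:four}
 X^-(v)<p(u)<X^+(v)\quad\text{and}\quad Y^-(u)<p(v)<Y^+(u).
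\end{equation}
Adjacent vertices $u,v$ have a common neighbor in each of the two remaining
classes. For such a class $Z$ they therefore satisfy
\begin{equation}\label{eq:third}
 Z^-(u)<Z^+(v).
\end{equation}

Table~\ref{tab:paths} defines a path $P(v)$ for every vertex $v$. Row $i$ gives
the line supporting its $i$-th segment, which we denote by $v_i$. The first and
the last row give the missing coordinates of the two endpoints. The paths of $A$
and $B$ have six bends, and those of $C$ and $D$ have seven. See
Figure~\ref{fig:paths}.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|l|l|l|l}
 & $a\in A$ & $b\in B$ & $c\in C$ & $d\in D$\\\hline
start & $y=3+C^-(a)$ & $y=-3-D^-(b)$ & $x=1-p(c)$ & $x=-1+p(d)$\\
1 & $x=-3+p(a)$ & $x=3-p(b)$ & $y=1-A^+(c)$ & $y=-1+B^+(d)$\\
2 & $y=-1+B^-(a)$ & $y=1-A^-(b)$ & $x=2+p(c)$ & $x=-2-p(d)$\\
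3 & $x=1-C^+(a)$ & $x=-1+D^+(b)$ & $y=-2-D^-(c)$ & $y=2+C^-(d)$\\
4 & $y=1-p(a)$ & $y=-1+p(b)$ & $x=-3+A^-(c)$ & $x=3-B^-(d)$\\
5 & $x=3-B^+(a)$ & $x=-3+A^+(b)$ & $y=3+p(c)$ & $y=-3-p(d)$\\
6 & $y=-2-D^+(a)$ & $y=2+C^+(b)$ & $x=3-B^-(c)$ & $x=-3+A^-(d)$\\
7 & $x=-3+p(a)$ & $x=3-p(b)$ & $y=2+p(c)$ & $y=-2-p(d)$\\
8 & & & $x=-2-D^+(c)$ & $x=2+C^+(d)$\\
end & $y=-3-D^-(a)$ & $y=3+C^-(b)$ & $y=-1+B^+(c)$ & $y=1-A^+(d)$
\end{tabular}
\medskip
\caption{The paths.}
\label{tab:paths}
\end{table}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95,thick]
\draw[red] (-2.8,3.05)--(-2.8,-0.95)--(0.65,-0.95)--(0.65,0.8)--(2.65,0.8)
  --(2.65,-2.35)--(-2.8,-2.35)--(-2.8,-3.05);
\draw[blue] (2.8,-3.05)--(2.8,0.95)--(-0.65,0.95)--(-0.65,-0.8)--(-2.65,-0.8)
  --(-2.65,2.35)--(2.8,2.35)--(2.8,3.05);
\draw[black] (0.8,0.65)--(2.2,0.65)--(2.2,-2.05)--(-2.95,-2.05)--(-2.95,3.2)
  --(2.95,3.2)--(2.95,2.2)--(-2.35,2.2)--(-2.35,-0.65);
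\draw[gray] (-0.8,-0.65)--(-2.2,-0.65)--(-2.2,2.05)--(2.95,2.05)--(2.95,-3.2)
  --(-2.95,-3.2)--(-2.95,-2.2)--(2.35,-2.2)--(2.35,0.65);
\fill[red] (-2.8,3.05) circle (1.6pt);
\fill[blue] (2.8,-3.05) circle (1.6pt);
\fill[black] (0.8,0.65) circle (1.6pt);
\fill[gray] (-0.8,-0.65) circle (1.6pt);
\node[red] at (-1,-1.3) {$P(a)$};
\node[blue] at (1,1.3) {$P(b)$};
\node[black] at (0,2.88) {$P(c)$};
\node[gray] at (0,-2.88) {$P(d)$};
\end{tikzpicture}
\caption{The paths of four mutually adjacent vertices of $T$, with exaggerated
gaps. Dots mark the starting points.}
\label{fig:paths}
\end{figure}

Rounding all coordinates to the nearest integer turns the paths of each class into
one simple path, the \emph{frame} of the class. The corners of the frames of $A$
and $C$ are
\begin{align*}
A&:\ (-3,3),\,(-3,-1),\,(1,-1),\,(1,1),\,(3,1),\,(3,-2),\,(-3,-2),\,(-3,-3),\\
C&:\ (1,1),\,(2,1),\,(2,-2),\,(-3,-2),\,(-3,3),\,(3,3),\,(3,2),\,(-2,2),\,(-2,-1),
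\end{align*}
and those of $B$ and $D$ are their negatives. Rounding changes each coordinate by
less than $\frac14$. So two segments can meet only if the corresponding segments
of the frames meet. In particular, each $P(v)$ is simple.

The definition is symmetric under reflecting in the origin while exchanging $A$
with $B$ and $C$ with $D$. We call the image of a statement under this symmetry
its \emph{mirror}. It is thus enough to consider the pairs of classes $AA$, $CC$,
$AB$, $AC$, $AD$ and $CD$.

\medskip
\noindent\emph{Paths of the same class meet.}
Let $a,a'\in A$ with $p(a)<p(a')$. Then $a_1$ is left of $a_1'$, and $a_4$ is
above $a_4'$. If $a_2$ is not below $a_2'$, then $a_2$ meets $a_1'$. If it is
below, then $a_3$ meets $a_4'$ when $a_3$ is right of $a_3'$, and $a_3$ meets
$a_2'$ otherwise.

Let $c,c'\in C$ with $p(c)<p(c')$. Then $c_5$ is below $c_5'$, and $c_7$ is below
$c_7'$. If $c_6$ is left of $c_6'$, then $c_6$ meets $c_7'$. Otherwise $c_5$ meets
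$c_6'$.

\medskip
For different classes we use Table~\ref{tab:tests}, whose entries are read off
from Table~\ref{tab:paths}. In it, ``left of'' and ``below'' mean strict
separation by a vertical and a horizontal line, respectively.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{r|l|l|l}
 & inequality & if it holds & if it fails\\\hline
1 & $p(a)<A^+(b)$ & $a_1$ left of $b_4,b_5,b_6$ & $a_1$ meets $b_6$\\
2 & $p(a)>A^-(b)$ & $a_3,a_4,a_5$ below $b_2$ & $a_3$ meets $b_2$\\\hline
3 & $p(a)>A^-(c)$ & $c_4$ left of $a_1,a_2$ & $a_2$ meets $c_4$\\
4 & $p(a)<A^+(c)$ & $c_1,c_2$ below $a_4$ & $a_4$ meets $c_2$\\
5 & $p(c)>C^-(a)$ & $a_1$ below $c_5$ & $a_1$ meets $c_5$, if 3 holds\\
6 & $p(c)<C^+(a)$ & $a_3$ left of $c_1$ & $a_3$ meets $c_1$, if 4 holds\\
7 & $D^-(c)<D^+(a)$ & $a_6,a_7$ below $c_2,c_3,c_4$ & \\
8 & $B^-(a)<B^+(c)$ & $a_2$ below $c_8$ & \\\hline
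9 & $p(d)<D^+(a)$ & $a_6,a_7$ below $d_7,d_8$ & $a_6$ meets $d_8$\\
10 & $p(a)>A^-(d)$ & $d_6$ left of $a_6,a_7$ & $a_6$ meets $d_6$, if 9 holds\\
11 & $p(a)<A^+(d)$ & $d_8$ below $a_4$ & $a_4$ meets $d_8$\\
12 & $p(d)>D^-(a)$ & $d_5$ below $a_7$ & $a_7$ meets $d_5$, if 10 holds\\
13 & $B^-(d)<B^+(a)$ & $a_4,a_5,a_6$ left of $d_4$ & \\
14 & $B^-(a)<B^+(d)$ & $a_2$ below $d_1,d_2$ & \\\hline
15 & $p(d)>D^-(c)$ & $d_6,d_7$ below $c_2,c_3,c_4$
   & $c_3$ meets $d_6$, or $c_4$ meets $d_7$\\
16 & $p(c)<C^+(d)$ & $c_1,c_2,c_3$ left of $d_8$ & $c_3$ meets $d_8$, if 15 holds
\end{tabular}
\medskip
\caption{The tests. If 15 fails, then $c_4$ meets $d_7$ when $c_4$ is right of
$d_6$, and $c_3$ meets $d_6$ otherwise.}
\label{tab:tests}
\end{table}

\medskip
\noindent\emph{Paths of non-adjacent vertices meet.}
The four inequalities in~\eqref{eq:four} are rows 1, 2 and their mirrors for $AB$,
rows 3--6 for $AC$, rows 9--12 for $AD$, and rows 15, 16 and their mirrors for
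$CD$. For non-adjacent vertices one of the four fails. By symmetry we may assume
that a failing one appears in the table. The first such row gives an intersection,
because the conditions in the last column refer only to earlier rows.

\medskip
\noindent\emph{Paths of adjacent vertices are disjoint.}
By~\eqref{eq:four} and~\eqref{eq:third}, all inequalities for the pair hold, and
for $AB$ and $CD$ so do their mirrors. We list all pairs of segments that meet in
the frames, writing $i|jk$ when segment $i$ of the first class meets segments $j$
and $k$ of the second:
\begin{align*}
AB&:\quad 1|456,\ \ 2|345,\ \ 3|2,\ \ 4|12,\ \ 5|12,\ \ 6|1;\\
AC&:\quad 1|45,\ \ 2|48,\ \ 3|1,\ \ 4|12,\ \ 6|234,\ \ 7|34;\\
AD&:\quad 2|12,\ \ 4|48,\ \ 5|4,\ \ 6|4678,\ \ 7|567;\\
CD&:\quad 1|8,\ \ 2|78,\ \ 3|678,\ \ 4|67,\ \ 6|34,\ \ 7|234,\ \ 8|123.
\end{align*}
Each of these pairs is separated in the column ``if it holds'' of
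Table~\ref{tab:tests} or, for $AB$ and $CD$, by the mirror of an entry in that
column.

\medskip
Hence the paths represent the complement of $T$. All coordinates are multiples of
$\varepsilon$ with absolute value less than $4$, which gives the size of the
grid.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:crossfree}}
\label{sec:crossfree}

A \emph{disc} is a $4$-colored simple plane graph whose inner faces are triangles
and whose outer face is bounded by a $4$-cycle with four different colors. If the
outer face is a triangle instead, we obtain a disc by adding an outer vertex of
the missing color and joining it to two vertices of that triangle. Deleting
vertices keeps an ordering cross-free. So the following statement implies
Theorem~\ref{thm:crossfree}. Call a vertex \emph{extreme} if it is first or last
in its class.

\begin{proposition}\label{prop:disc}
Every disc has a cross-free ordering in which the four outer vertices are extreme.
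\end{proposition}

We use induction on the number of inner vertices. If there are none, each class is
a single vertex and there is nothing to prove. Let $G$ be a disc with at least one
inner vertex.

\bigskip
\noindent\textbf{Step 1: Cutting holes.}
Name the colors $0,1,2,3$ so that the outer cycle alternates between the set $H$
of vertices with colors $0,1$ and the set $V$ of vertices with colors $2,3$. A
cycle is \emph{increasing} if its colors, read clockwise from a suitable vertex,
strictly increase. Such a cycle has length $3$ or $4$.

The outer cycle is not increasing. So an increasing cycle that encloses all inner
vertices must be a triangle containing a chord of the outer cycle. If there is
one, we exchange the names of the two colors on the chord, after which this
triangle is no longer increasing. We may thus assume that no increasing cycle
encloses all inner vertices.

As long as some increasing cycle encloses a vertex, delete everything strictly
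inside that cycle. The faces of the final graph that are not faces of $G$ are
called \emph{holes}. Each hole is bounded by an increasing cycle $Z$. The part of
$G$ on and inside $Z$, completed as above if $Z$ is a triangle, is a disc $G_Z$
with fewer inner vertices than $G$. By induction it satisfies
Proposition~\ref{prop:disc}.

We write a quadrilateral hole as $z_0z_1z_2z_3$, where $z_i$ has color $i$. One
after the other, we insert the diagonal $z_0z_2$ into each of these holes. This
keeps the graph simple, and no increasing cycle comes to enclose a vertex. Indeed,
suppose that both properties hold before the insertion.
\begin{itemize}
\item Opposite vertices of the hole are non-adjacent. Otherwise the edge joining
them forms two triangles with the boundary of the hole. One of these encloses the
hole and its fourth vertex, and this triangle is increasing.
\item Suppose that after the insertion an increasing cycle through $z_0z_2$
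encloses a vertex. The colors $0$ and $2$ are not consecutive on an increasing
$4$-cycle, so the cycle is a triangle $z_0wz_2$. If $w$ has color $1$, then the
face $z_2z_3z_0$ lies outside this triangle. Hence $z_0wz_2z_3$ is an increasing
cycle which enclosed a vertex before the insertion, a contradiction. If $w$ has
color $3$, use $z_0z_1z_2w$ in the same way.
\end{itemize}
The result is a disc $G'$ in which no increasing cycle encloses a vertex.

\bigskip
\noindent\textbf{Step 2: An orientation.}
Call an edge of $G'$ \emph{flat} if its ends are both in $H$ or both in $V$. Every
inner face has exactly one flat edge, and we call the opposite vertex the
\emph{apex} of the face. Removing the flat edges leaves a quadrangulation $Q$ with
bipartition $H,V$. Each inner face of $Q$ consists of two faces of $G'$, exactly
one of which is increasing. If $Q$ has $m$ inner vertices, then it has $2m$ inner
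edges.

\begin{clm}\label{clm:orient}
The inner edges of $Q$ can be oriented so that inner vertices have outdegree $2$,
outer vertices have outdegree $0$, and no increasing face of $G'$ has both of its
edges at the apex directed away from the apex.
\end{clm}

\begin{proof}
At each inner vertex $v$ we partition the edges of $Q$ into \emph{groups}. Two
edges form a group if they bound an increasing face with apex $v$, and every other
edge forms a group by itself. The groups are disjoint, since the color of the far
end of an edge determines on which side of the edge such a face can lie. We have
to assign every inner edge to one of its inner endpoints, its tail, so that each
vertex receives at most two edges and at most one from each group. As there are
$2m$ edges, each inner vertex then receives exactly two.

For a set $F$ of inner edges, let $\rho_v(F)$ be the minimum of $2$ and the number
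of groups at $v$ that meet $F$. By the max-flow min-cut theorem, the assignment
exists if $|F|\le\sum_v\rho_v(F)$ for all $F$, where $v$ ranges over the inner
vertices. Suppose that $F$ is an inclusion-minimal set violating this. Then $F$ is
connected. Every inner vertex $v$ incident to $F$ has more than $\rho_v(F)$ edges
in $F$, as otherwise we could remove these edges. So either $\rho_v(F)=2$, or the
edges of $F$ at $v$ are exactly the two edges of a group. In the second case call
$v$ \emph{sharp}. If $F$ is incident to $m_F$ inner vertices, $s$ of them sharp,
then
\begin{equation}\label{eq:violate}
 |F|>2m_F-s .
\end{equation}

Let $K$ be the plane graph formed by $F$, together with the outer cycle if $F$ is
incident to an outer vertex. It is connected and bipartite, and has minimum degree
at least $2$. Let $2\ell_f$ be the length of the boundary walk of a face $f$ of
$K$. Euler's formula gives
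\begin{equation}\label{eq:euler}
 |E(K)|=2|V(K)|-4-\sum_f(\ell_f-2).
\end{equation}
A sharp vertex has two angles in $K$. One contains its increasing face, and we
call the other one \emph{free}. Let $s_f$ be the number of free angles in $f$, so
that $\sum_f s_f=s$. We show that $s_f\le\ell_f-1$ for all faces, and that
$s_f\le\ell_f-2$ for bounded faces.

Walk along the boundary of $f$ with $f$ on the right. Give a step from color $i$
to color $j$ the weight $(j-i)\bmod 4\in\{1,2,3\}$. Since the walk alternates
between $H$ and $V$, its weight is $4\ell_f$. Let $u,v,w$ be consecutive on the
walk, with a free angle at $v$. The increasing face of $v$ lies on the left, so
its clockwise order is $u,w,v$. Hence $u,w$ have the colors $0,1$ or $2,3$, in
this order. The two steps through $v$ have total weight $5$, while the flat edge
from $u$ to $w$ has weight $1$. Two free angles are never consecutive, since their
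increasing faces would lie on the same side of one edge and thus coincide,
although they have different apexes. We can therefore take all these shortcuts at
once. This gives a closed walk in $G'$ of length $2\ell_f-s_f$ and weight
$4(\ell_f-s_f)$. The weight is positive, so $s_f\le\ell_f-1$.

Suppose that equality holds and $f$ is bounded. The new walk has weight $4$, so it
is a cycle along which the colors increase. Its length is $\ell_f+1$, so
$\ell_f\le3$. The boundary of $f$ is then a cycle too, being a non-backtracking
closed walk of length at most $6$ in a simple bipartite graph. The new cycle
bounds the union of $f$ and $s_f\ge1$ triangles, and it is traversed clockwise. It
is thus an increasing cycle enclosing a sharp vertex, contrary to Step~1.

If $K$ contains the outer cycle, then its unbounded face has $\ell_f=2$ and
$s_f=0$, and~\eqref{eq:euler} yields $|F|+4\le2(m_F+4)-4-s$. Otherwise it yields
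$|F|\le2m_F-4-(s-1)$. Both contradict~\eqref{eq:violate}.\qed
\end{proof}

\noindent\textbf{Step 3: Ordering the color classes.}
We use three standard facts on a quadrangulation whose inner edges are oriented
with the outdegrees of Claim~\ref{clm:orient}.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item There is a dissection of a rectangle into rectangles, compatible with the
embedding of $Q$, with the following properties~\cite{FO01,F13}. The vertices in
$H$ and $V$ correspond to the maximal horizontal and vertical segments, the outer
vertices to the four sides, and the inner faces of $Q$ to the rectangles. No two
segments cross, and two segments touch if and only if they are adjacent in $Q$. An
inner edge is directed from $u$ to $v$ if and only if an endpoint of $u$ lies in
the interior of $v$.
\end{enumerate}
Let $<$ be the partial order on $H$ and the rectangles generated by the relations
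$u<R<v$, where $u$ and $v$ contain the bottom and the top side of $R$. Define a
partial order on $V$ and the rectangles in the same way, after turning the
dissection counterclockwise by $90^\circ$.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em,start=2]
\item Any injective order-preserving maps from $H$ and from $V$ to $\mathbb R$ can
serve as the $y$- and $x$-coordinates of the segments in such a dissection, with
the same rectangles and contacts; see~\cite{TT89} and~\cite[Ch.~4]{DETT99}.
\item The order $<$ has a planar diagram, a least and a greatest element. Hence it
is a lattice, and it is the intersection of two linear orders $<_L$ and
$<_R$~\cite{BFR72,KR75}. Rectangles with the same bottom segment, or with the same
top segment, appear from left to right in $<_L$ and from right to left in $<_R$.
\end{enumerate}
We say that $w$ is \emph{right of} $w'$, and $w'$ is \emph{left of} $w$, if
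$w'<_Lw$ and $w<_Rw'$.

On $H$ let $\prec_0$ be $<_R$ and let $\prec_1$ be $<_L$. On $V$ let $\prec_2$ and
$\prec_3$ be the corresponding orders $<_R$ and $<_L$ of the turned dissection. We
order color class $i$ by $\prec_i$. The outer vertices are then extreme.

This setting has two symmetries, both of which preserve increasing cycles. A half
turn keeps the colors and reverses all orders. A quarter turn, combined with
adding $2$ to all colors modulo $4$, exchanges the roles of $H$ and $V$ up to
reversing orders. Reversing an order does not change which pairs are flanked.

\begin{clm}\label{clm:free}
Let $R$ be a rectangle whose flat edge joins its bottom segment $u$ to its top
segment $v$. If $u$ has color $0$, then no element $w$ with $u<w<v$ is right of
$R$. If $u$ has color $1$, then no such element is left of $R$.
\end{clm}

\begin{proof}
By a half turn we may assume that $u$ has color $0$. The increasing face in $R$ is
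then formed by $u$, $v$ and the segment $t$ containing the right side of $R$.
Suppose that $w$ is right of $R$ and $u<w<v$. There are rectangles $S\le w\le S'$
such that $S$ has bottom $u$ and $S'$ has top $v$. We have $S<_RR$ and $R<_LS'$.
By (R3), both $u$ and $v$ continue to the right beyond $t$. So $t$ ends on both of
them, contrary to Claim~\ref{clm:orient}.\qed
\end{proof}

Next we extend $G'$ to a graph $G^*$ in which every hole lies in a $K_4$. For each
quadrilateral hole we add the second diagonal $z_1z_3$. For each triangular hole
we add an \emph{extra} vertex of the missing color $i$, adjacent to the three
vertices of the hole. We insert it into $\prec_i$ directly after the apex of the
hole. This makes sense because the apex has the other color of the pair $\{0,1\}$
or $\{2,3\}$ containing $i$. The outer vertices remain extreme.

\begin{clm}\label{clm:base}
This ordering of $G^*$ has no flanked pair.
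\end{clm}

\begin{proof}
An extra vertex has only one neighbor of each other color, so it is in no flanked
pair. Suppose that $u,v$ is a flanked pair of vertices of $G'$. By symmetry there
are three cases.

\medskip
\noindent\emph{Case 1: $u$ has color $i\in\{0,1\}$, $v$ has color $j\in\{2,3\}$,
and $(i,j)\ne(1,3)$.}
By (R2) we may draw the dissection with $y$-coordinates increasing along $\prec_i$
and $x$-coordinates increasing along $\prec_j$. Give each extra vertex of color
$i$ or $j$ the coordinate of its apex. The segment $v$ reaches the $y$-coordinate
of each of its neighbors of color $i$, because it touches this neighbor or its
apex. Likewise $u$ reaches the $x$-coordinate of each of its neighbors of color
$j$. As the pair is flanked, the segments $u$ and $v$ cross, contrary to (R1).

\medskip
\noindent\emph{Case 2: $u$ has color $1$ and $v$ has color $3$.}
Draw the dissection as in Case~1. We prolong some segments so that the ends of
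each diagonal $z_1z_3$ touch as well.

Consider a quadrilateral hole. By the two symmetries we may assume that the lower
endpoint of $z_2$ lies in the interior of $z_0$. The two rectangles at this point
are $R_1$, with flat edge $z_0z_1$, and $R_2$, with flat edge $z_2z_3$. The face
$z_0z_1z_2$ is increasing with apex $z_2$. So $R_1$ is on the left of $z_2$, and
$R_2$ is on the right. By Claim~\ref{clm:orient} the edge $z_1z_2$ is directed
towards $z_2$, that is, $z_1$ ends on $z_2$ from the left.

We have $R_2<_RR_1<_Rz_1$. If also $R_2<_Lz_1$, then $z_0<R_2<z_1$ with $R_2$ right
of $R_1$, contrary to Claim~\ref{clm:free}. Hence $z_0<_Lz_1<_LR_2$. Since the
$y$-coordinates follow $<_L$, the height of $z_1$ is strictly between the bottom
and the top of $R_2$. We prolong $z_1$ through $z_2$ and across $R_2$ until it
touches $z_3$.

Do this for all quadrilateral holes. Each new interior point of a segment of
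color $1$ lies on a segment of color $2$, or inside a rectangle whose flat edge
has colors $2,3$. Symmetrically, each new interior point of a segment of color $3$
lies on a segment of color $0$, or inside a rectangle whose flat edge has colors
$0,1$. Distinct original segments have distinct supporting lines. So there is
still no crossing between colors $1$ and $3$, and the argument of Case~1 applies.

\medskip
\noindent\emph{Case 3: $u$ has color $0$ and $v$ has color $1$.}
By a half turn we may assume $u<_Lv$. As the pair is flanked, $u$ has a neighbor
$v'$ of color $1$ with $u<_Lv<_Lv'$. Also, $v$ has a neighbor $u'$ of color $0$
such that $u$ lies between $v$ and $u'$ in $<_R$. Neither of them is an extra
vertex, since their apexes would be $u$ and $v$, respectively. Let $E$ and $E'$ be
the rectangles with flat edges $uv'$ and $vu'$. Then $u<E<v'$. We shall use that
every element smaller than a rectangle is at most its bottom segment, and that
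every larger element is at least its top segment.

Suppose first that $v<_Ru<_Ru'$. Then $u$ and $v$ are incomparable, both are
smaller than $u'$ and $v'$, and $v<E'<u'$. Their join $w$ satisfies $u,v<w$ and
$w\le u',v'$. Since $v<_RE$ and $v\not<E$, we have $E<_Lv<_Lw$. If $w\ne v'$, then
$E\not<w$. So $w$ is right of $E$, contrary to Claim~\ref{clm:free}. Hence $w=v'$.
Similarly, $u<_LE'$ and $u\not<E'$ give $E'<_Ru<_Rw$. If $w\ne u'$, then $w$ is
left of $E'$, again contrary to Claim~\ref{clm:free}. So $u'=w=v'$, although $u'$
and $v'$ have different colors.

Now suppose that $u'<_Ru<_Rv$. Then $u<v$ and $u'<E'<v$. Assume $E<_Lv$. Since
$E\not<v$, we get $v<_RE<_Rv'$. So $u<v<v'$ and $v$ is right of $E$, contrary to
Claim~\ref{clm:free}. Hence $v<_LE$. Next assume $u<_RE'$. Since $u\not<E'$, we get
$u'<_LE'<_Lu$. So $u'<u<v$ and $u$ is right of $E'$, contrary to
Claim~\ref{clm:free}. Hence $E'<_Ru$. Together we have $E'<_Lv<_LE$ and
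$E'<_Ru<_RE$. Thus $E'<E$, which forces $v\le u$, a contradiction.\qed
\end{proof}

\noindent\textbf{Step 4: Filling the holes.}
\emph{Mark} both diagonals of every quadrilateral hole. Starting from $G^*$, we add
the discs $G_Z$ one at a time. We maintain an ordering in which the outer vertices
of $G$ are extreme, and in which every flanked pair is an unmarked edge. By
Claim~\ref{clm:base} this holds at the start.

Let $G_1$ be the current graph and let $Z$ bound an unfilled hole. Let $W$ be the
set of the four outer vertices of $G_Z$. If $Z$ is a triangle, we identify the
fourth of them with the extra vertex of the hole. Then $W=V(G_1)\cap V(G_Z)$, and
$W$ is a clique in $G_1$. By Step~1 no edge on the boundary of a hole is marked,
so the marked edges in $W$ form a matching.

Take the ordering of $G_Z$ given by induction. In the ordering of $G_1$, replace
each $w\in W$ by the whole color class of $w$ in $G_Z$, in its order or in the
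reverse order. We call this interval the \emph{block} of $w$. Since $w$ is extreme
in $G_Z$, we may choose on which side of $w$ the rest of the block lies. We choose
as follows.
\begin{itemize}
\item If $w$ is extreme in $G_1$, we keep it extreme.
\item Let $uv$ be a marked edge in $W$ with no extreme end. It is not flanked in
$G_1$. So for one of its ends, say $u$, all other neighbors of $v$ in the class of
$u$ lie on one side of $u$. We put the rest of the block of $u$ on this side.
\end{itemize}
No vertex is subject to two of these rules, and the remaining choices are
arbitrary. The rules ensure that no marked edge in $W$ becomes flanked.

Consider any other pair $u,v$ that is flanked in $G_1\cup G_Z$ and is not an
unmarked edge. As $W$ is a clique, $u$ and $v$ are not both in $W$.

Suppose that one of them, say $u$, is an inner vertex of $G_Z$. All neighbors of
$u$ are in $G_Z$, so $v$ lies strictly inside a block. Hence $v$ is an inner vertex
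of $G_Z$ too. The pair is then non-adjacent and flanked in $G_Z$, which is
impossible.

So both $u$ and $v$ are in $G_1$. Let $u_1,u_2$ be neighbors of $v$ on the two
sides of $u$. If $u_i$ is an inner vertex of $G_Z$, then $v\in W$ and hence
$u\notin W$. In this case we replace $u_i$ by the vertex of $W$ in its block. That
vertex is adjacent to $v$ in $G_1$ and lies on the same side of $u$. Doing the
same for the neighbors of $u$ shows that the pair was flanked in $G_1$, a
contradiction.

When all holes are filled, we delete the extra vertices and those marked edges
that are not edges of $G$. This creates no new flanked pair, and it leaves $G$ with
a cross-free ordering in which the outer vertices are extreme. This proves
Proposition~\ref{prop:disc}, and with it Theorem~\ref{thm:crossfree}.\qed

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

\begin{proof}
We bound the size of induced matchings across the cuts of a vertex order, as is
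done for mim-width in~\cite{BV13}. Let $F_1$ be an edge, rooted at one end. Let
$F_{k+1}$ consist of three copies of $F_k$ and a new root, which is joined to their
roots by paths of length two. The following is a variant of the usual argument for
the pathwidth of trees.

\begin{clm}\label{clm:cut}
Every linear order of the vertices of $F_k$ has an initial segment $U$ such that
some $k$ edges between $U$ and its complement form an induced matching of $F_k$.
\end{clm}

This is clear for $k=1$. In $F_{k+1}$, the three copies give initial segments
$U_1\subseteq U_2\subseteq U_3$ of the whole order, where the copies are numbered
accordingly. The first copy has a vertex in $U_2$, and the third has a vertex
outside $U_2$. The path between these vertices contains an edge leaving $U_2$. No
vertex of this path lies in the second copy or is adjacent to it. So the edge
extends the matching of the second copy, which proves the claim.

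Let $F=F_7$, and let $h$ be its height. Start with a single vertex and repeat the
following $h$ times: for each vertex $v$ of the previous round, add three disjoint
copies of $F$ and join all their vertices to $v$. Each block of the resulting graph
$G$ is a tree with one further vertex adjacent to all of it. So $G$ is planar and
has treewidth $2$.

Every partition of $V(G)$ into two parts has an induced copy of $F$ within one
part. Indeed, otherwise each added copy of $F$ meets both parts. Every vertex $v$
not from the last round then has a neighbor from its own part in each of its three
copies. Choosing such neighbors recursively gives an induced complete ternary tree
of height $h$ within one part, and this tree contains $F$ as an induced subgraph.

Suppose that the complement of $G$ has a representation by $1$-bend paths. Each
path is the union of a vertical and a horizontal segment with a common endpoint,
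where we allow a segment to be a single point. Partition the vertices according to
whether the horizontal segment extends to the right or to the left of this
endpoint. After a reflection, we find an induced copy of $F$ in which the path of
each vertex $v$ has the form
\[
 \bigl(\{x(v)\}\times I(v)\bigr)\ \cup\ \bigl([x(v),r(v)]\times\{y(v)\}\bigr),
\]
where $y(v)$ is an endpoint of the interval $I(v)$. Sort the vertices of this copy
by $x$ and apply Claim~\ref{clm:cut}. We obtain a number $c$ and vertices $u_i,w_i$
for $i=1,\dots,7$ with $x(u_i)\le c\le x(w_i)$, such that the paths of $u_i$ and
$w_j$ are disjoint exactly when $i=j$.

Keep four indices such that either $x(w_i)>c$ for all of them, or $x(w_i)=c$ for
all of them. Put $J(u_i)=I(u_i)$ if we are in the second case and $x(u_i)=c$. Put
$J(u_i)=\{y(u_i)\}$ otherwise. For the kept indices, the paths of $u_i$ and $w_j$
meet if and only if
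\[
 r(u_i)\ge x(w_j),\qquad \max J(u_i)\ge\min I(w_j),\qquad
 -\min J(u_i)\ge-\max I(w_j).
\]
Each of the three conditions has the form $\alpha(u_i)\ge\beta(w_j)$. Two of the
four disjoint pairs, say those with indices $i$ and $j$, violate the same
condition. Then
$\alpha(u_i)<\beta(w_i)\le\alpha(u_j)<\beta(w_j)\le\alpha(u_i)$, which is
absurd.\qed
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclusions}

Let $k^*$ be the least $k$ such that all co-planar graphs are $B_k$-\VPG-graphs.
Theorems~\ref{thm:seven} and~\ref{thm:lower} give $2\le k^*\le7$. We have not
determined $k^*$, and our results do not decide the question of Kratochv\'{\i}l
and Kub\v{e}na. In our construction two of the four color classes need only six
bends, which suggests that there may be room for a further saving.

\begin{openproblem}
We leave the following questions.
\begin{enumerate}[label=(\roman*)]
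\item What is $k^*$? In particular, is there a co-planar graph that is not a
$B_2$-\VPG-graph?
\item Is the complement of every planar bipartite graph a $B_2$-\VPG-graph?
\item Does Theorem~\ref{thm:crossfree} extend to colorings with more than four
colors?
\item Is every co-planar graph a \SEG-graph~\cite{KK98}?
\end{enumerate}
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{ACGLLS12}
A.~Asinowski, E.~Cohen, M.~C. Golumbic, V.~Limouzy, M.~Lipshteyn, and M.~Stern.
Vertex intersection graphs of paths on a grid.
\emph{J. Graph Algorithms Appl.}, 16(2):129--150, 2012.

\bibitem{BFR72}
K.~A. Baker, P.~C. Fishburn, and F.~S. Roberts.
Partial orders of dimension 2.
\emph{Networks}, 2:11--28, 1972.

\bibitem{BV13}
R.~Belmonte and M.~Vatshelle.
Graph classes with structured neighborhoods and algorithmic applications.
\emph{Theoret. Comput. Sci.}, 511:54--65, 2013.

\bibitem{CCL13}
S.~Cabello, J.~Cardinal, and S.~Langerman.
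The clique problem in ray intersection graphs.
\emph{Discrete Comput. Geom.}, 50(3):771--783, 2013.

\bibitem{CG09}
J.~Chalopin and D.~Gon\c{c}alves.
Every planar graph is the intersection graph of segments in the plane.
In \emph{Proc. STOC 2009}, pages 631--638.

\bibitem{CU13}
S.~Chaplick and T.~Ueckerdt.
Planar graphs as VPG-graphs.
\emph{J. Graph Algorithms Appl.}, 17(4):475--494, 2013.

\bibitem{DETT99}
G.~Di~Battista, P.~Eades, R.~Tamassia, and I.~G. Tollis.
\emph{Graph Drawing: Algorithms for the Visualization of Graphs}.
Prentice Hall, 1999.

\bibitem{F13}
S.~Felsner.
Rectangle and square representations of planar graphs.
In \emph{Thirty Essays on Geometric Graph Theory}. Springer, 2013.

\bibitem{FKMU16}
S.~Felsner, K.~Knauer, G.~B. Mertzios, and T.~Ueckerdt.
Intersection graphs of L-shapes and segments in the plane.
\emph{Discrete Appl. Math.}, 206:48--55, 2016. arXiv:1405.1476.

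\bibitem{FKU20}
S.~Felsner, K.~Knauer, and T.~Ueckerdt.
Plattenbauten: touching rectangles in space.
In \emph{Proc. WG 2020}. arXiv:2007.07806.

\bibitem{FKV12}
M.~C. Francis, J.~Kratochv\'{\i}l, and T.~Vysko\v{c}il.
Segment representation of a subclass of co-planar graphs.
\emph{Discrete Math.}, 312:1815--1818, 2012.

\bibitem{FO01}
H.~de~Fraysseix and P.~Ossona~de~Mendez.
On topological aspects of orientations.
\emph{Discrete Math.}, 229:57--72, 2001.

\bibitem{FOP95}
H.~de~Fraysseix, P.~Ossona~de~Mendez, and J.~Pach.
A left-first search algorithm for planar graphs.
\emph{Discrete Comput. Geom.}, 13:459--468, 1995.

\bibitem{G19}
D.~Gon\c{c}alves.
3-colorable planar graphs have an intersection segment representation using 3
slopes. In \emph{Proc. WG 2019}.

\bibitem{G20}
D.~Gon\c{c}alves.
Not all planar graphs are in PURE-4-DIR.
\emph{J. Graph Algorithms Appl.}, 24(3):293--301, 2020.

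\bibitem{GIP18}
D.~Gon\c{c}alves, L.~Isenmann, and C.~Pennarun.
Planar graphs as L-intersection or L-contact graphs.
In \emph{Proc. SODA 2018}, pages 172--184.

\bibitem{HNZ91}
I.~B.-A. Hartman, I.~Newman, and R.~Ziv.
On grid intersection graphs.
\emph{Discrete Math.}, 87:41--52, 1991.

\bibitem{KR75}
D.~Kelly and I.~Rival.
Planar lattices.
\emph{Canad. J. Math.}, 27:636--665, 1975.

\bibitem{KK98}
J.~Kratochv\'{\i}l and A.~Kub\v{e}na.
On intersection representations of co-planar graphs.
\emph{Discrete Math.}, 178:251--255, 1998.

\bibitem{RSST97}
N.~Robertson, D.~Sanders, P.~Seymour, and R.~Thomas.
The four-colour theorem.
\emph{J. Combin. Theory Ser. B}, 70:2--44, 1997.

\bibitem{TT89}
R.~Tamassia and I.~G. Tollis.
Tessellation representations of planar graphs.
In \emph{Proc. 27th Allerton Conference on Communication, Control, and Computing},
1989.

\bibitem{W91}
D.~B. West.
Open problems.
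\emph{SIAM Activity Group Newsletter in Discrete Mathematics}, 2(1), 1991.

\end{thebibliography}

\end{document}
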